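# A short proof of the Bressan–Yang vanishing viscosity estimate, with a smaller logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** For strictly hyperbolic, genuinely nonlinear systems with small BV data, Bressan and Yang proved that viscous approximations converge in $L^1$ at the rate $(1+\tau)\sqrt\varepsilon\,|\ln\varepsilon|$. We give a simpler proof. We let nearby shocks and rarefactions of one family cancel before they meet. A single entropy functional then controls both compression and expansion, and no decay estimate for positive waves is needed. The proof also replaces $|\ln\varepsilon|$ by $|\ln\varepsilon|^{1/2}$.

## 1. Introduction

Let $f$ be a smooth flux on an open set $\Omega\subset\mathbb R^n$. Assume that $A=Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$ and that every field is genuinely nonlinear. Normalize the right and left eigenvectors by $\nabla\lambda_i\cdot r_i=l_i\cdot r_i=1$. We compare the entropy solution $u$ and the viscous solution $u^\varepsilon$ of
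$$u_t+f(u)_x=0,\qquad u^\varepsilon_t+A(u^\varepsilon)u^\varepsilon_x=\varepsilon u^\varepsilon_{xx},\qquad u(0)=u^\varepsilon(0)=\bar u .$$
Write $V_0=\operatorname{TV}(\bar u)$, and let $\|\cdot\|$ denote the norm of $L^1(\mathbb R)$.

### Previous results

For scalar laws, Kuznetsov's method [10] bounds the error at time $\tau$ by $CV_0\sqrt{\varepsilon\tau}$. For systems, Goodman and Xin [9] treated piecewise smooth solutions with noninteracting shocks. Bianchini and Bressan [2] proved convergence for all data of small total variation. For such data, Bressan and Yang [6] proved that, as $\varepsilon\to0$,
$$\|u^\varepsilon(\tau)-u(\tau)\|\le CV_0\,(1+\tau)\sqrt\varepsilon\,|\ln\varepsilon| . \tag{1}$$
This is the estimate recorded in the survey [4, §7]. I know of no simpler proof or better bound in this generality. Linearly degenerate fields, which are outside the scope of (1) and of this paper, are considered in [5].

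### The result

**Theorem.** *For each compact $\Omega_0\subset\Omega$ there are $\kappa\in(0,1]$ and $C$ with the following property. If $\bar u(-\infty)\in\Omega_0$ and $V_0\le\kappa$, then for all $\varepsilon,\tau>0$,*
$$\|u^\varepsilon(\tau)-u(\tau)\|\le CV_0\sqrt{\varepsilon\tau\ell},\qquad \ell=\ln\big(e+V_0\sqrt{\tau/\varepsilon}\big). \tag{2}$$

For $\varepsilon\le1/2$ we have
$$\ell\le\ln(e+\sqrt\tau)+\tfrac12|\ln\varepsilon|\le C(1+\tau)|\ln\varepsilon|.$$
So the error is at most $CV_0(1+\tau)\sqrt{\varepsilon|\ln\varepsilon|}$, which implies (1).

### What is new in the proof

We keep the outer strategy of [6]: mollify a front tracking approximation, insert viscous shock profiles, and use the $L^1$ stability of the viscous flow. The difficulty is to bound the time integral of the products of strengths of nearby fronts.

In [6], pairs of rarefactions are handled by the sharp decay theorem of [7], three comparison lemmas, and a transfer from exact solutions to front tracking. Pairs of one family that contain a shock require two further functionals and two long case analyses. We replace these arguments by two observations.

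1. **Early cancellation (§3).** The front tracking approximation only needs to be as accurate as the bound being proved. We may therefore cancel nearby shocks and rarefactions of one family by hand. The decrease of Glimm's functional pays for the error.

2. **One entropy for both signs (§4).** Let $\mu$ be the measure formed by the shocks, or by the rarefactions, of one family, and let $K$ be an exponential kernel. The functional $\int\ln(1+K*\mu/\eta)\,d\mu$ controls the nearby pairs in $\mu$. It is Lipschitz in $\mu$, so its jumps at interactions are bounded at once.

We also switch the viscous profiles on continuously with the shock strength, so there is no need to select and follow large shocks.

The functional for pairs of different families is the transversal potential of [2, 6]. The entropy is suggested by the classical identity $\frac d{dt}\int\rho\ln\rho=-\int\rho\lambda_x$ for $\rho_t+(\lambda\rho)_x=0$. A similar regularized entropy is used in particle methods [8].

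## 2. Background and a reduction

Put $u^*=\bar u(-\infty)$ and assume $V_0>0$. All states below lie within $CV_0$ of $u^*$, and $\kappa$ is taken small. The constants $C,c>0$, and those in $O(\cdot)$, depend only on $f$ and $\Omega_0$. A *step function* has finitely many jumps.

Apart from the center manifold theorem, recalled in §5, we use three standard results. All three are also used in [6].

**Viscous stability** [2, Theorem 1]. On data of small total variation with limit at $-\infty$ in $\Omega_0$, the viscous flow $S^\varepsilon_t$ is globally defined. Uniformly in $t$ and $\varepsilon$,
$$\operatorname{TV}(S_t^\varepsilon g)\le C\operatorname{TV}(g),\qquad \|S_t^\varepsilon g-S_t^\varepsilon \tilde g\|\le L\|g-\tilde g\|.$$
Moreover, $S^\varepsilon_t\bar u\to u(t)$ in $L^1_{\rm loc}$ as $\varepsilon\to0$.

This gives the usual error formula. Let $t\mapsto v(t)\in\bar u+L^1$ be piecewise $C^1$, with $\|v_x\|$ small and $\|v_{xx}\|$ bounded. Then
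$$\|S^\varepsilon_\tau v(0+)-v(\tau-)\|\le L\int_0^\tau\|v_t+A(v)v_x-\varepsilon v_{xx}\|\,dt+L\sum_{0<t<\tau}\|v(t+)-v(t-)\|. \tag{3}$$
Indeed, the increment of $S^\varepsilon_{\tau-t}v(t)$ over $[t,t+h]$ has norm at most $L\|v(t+h)-S_h^\varepsilon v(t)\|$. Between jumps, Duhamel's formula shows that this is uniformly $O(h)$ and equals $Lh\|v_t+A(v)v_x-\varepsilon v_{xx}\|+o(h)$.

**Riemann problems** [3, Chapter 5]. The *strength* of an $i$-wave joining $u^-$ to $u^+$ is $\sigma=\lambda_i(u^+)-\lambda_i(u^-)$. Shocks have $\sigma<0$. Their right state and speed are smooth functions of $(u^-,\sigma)$ near $\sigma=0$, and the speed is $\lambda_i(u^-)+\sigma/2+O(\sigma^2)$.

Let $\Sigma(p,J)\in\mathbb R^n$ be the vector of strengths in Lax's solution of the Riemann problem $(p,p+J)$. This map is $C^2$, and
$$\Sigma(p,0)=0,\qquad D_J\Sigma(p,0)\,r_i(p)=\mathbf e_i . \tag{4}$$

**Front tracking** [3, Chapter 7], [1]. Given $\nu>0$ and a step function of small total variation, the algorithm produces a piecewise constant approximate solution. It starts from Lax's solution of each initial jump, with rarefactions split into fans. There are finitely many interactions, occurring one at a time, each between two fronts.

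A front $\alpha$ has position $x_\alpha(t)$, states $u_\alpha^\pm$, family $i_\alpha$, strength $\sigma_\alpha$ and *size* $a_\alpha=|\sigma_\alpha|$. It is one of the following:

- a shock, with speed within $\nu$ of its Rankine–Hugoniot speed;
- a rarefaction front, with $0<\sigma_\alpha\le\nu$ and speed within $\nu$ of $\lambda_{i_\alpha}(u_\alpha^+)$;
- a nonphysical front, with $i_\alpha=n+1$, $\sigma_\alpha=|u_\alpha^+-u_\alpha^-|$, and a fixed speed greater than all characteristic speeds.

The nonphysical fronts have total size at most $\nu$.

Two fronts *approach* if the left one has the larger family, or if they have the same family and at least one is a shock. Only approaching fronts meet. When fronts of sizes $a',a''$ meet, the outgoing waves are ordered by family, with at most one front or one fan in each family. The total signed strength of each family changes by $O(a'a'')$.

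Put
$$V=\sum_\alpha a_\alpha,\qquad Q=\sum_{\text{approaching pairs}}a_\alpha a_\beta,\qquad \Upsilon=V+C_0Q .$$
For a suitable constant $C_0$, Glimm's functional $\Upsilon$ drops at each interaction by at least $a'a''$. It drops by at least $\min(a',a'')$ when a shock meets a rarefaction of the same family.

### The reduction

We shall prove the following statement. In it, $\delta$ is a smoothing length and $\eta$ is a threshold for wave sizes.

**Proposition.** *Let $\bar u$ be a step function as in the Theorem. Let $\delta,\eta,\tau>0$ and put $\Lambda=\ln(e+V_0/\eta)$. There is a function $w$, independent of $\varepsilon$, such that*
$$\|S^\varepsilon_\tau\bar u-w(\tau)\|\le CV_0(\delta\Lambda+\eta\tau)\qquad\text{whenever }0<\varepsilon\le\delta\eta/8 .$$

*Proof of the Theorem from the Proposition.* Take $\eta=\sqrt{\varepsilon\ell/\tau}$ and $\delta=8\sqrt{\varepsilon\tau/\ell}$. Since $\ell\ge1$, we have $\Lambda\le\ell$. For step functions, the Proposition therefore gives
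$$\|S^\varepsilon_\tau\bar u-S^{\varepsilon'}_\tau\bar u\|\le CV_0\sqrt{\varepsilon\tau\ell}\qquad(0<\varepsilon'\le\varepsilon).$$

A general $\bar u$ is a uniform limit of step functions with the same value at $-\infty$ and no larger variation. At fixed viscosity, solutions depend continuously on their data in $L^\infty$, by Duhamel's formula and Gronwall's lemma. Fatou's lemma thus extends the inequality to $\bar u$. Letting $\varepsilon'\to0$ gives (2). ∎

From now on we work under the hypotheses of the Proposition, and set
$$\nu=V_0^2\min(\eta,1),\qquad K(x)=e^{-|x|/\delta},\qquad K_{\alpha\beta}=K(x_\alpha-x_\beta).$$

## 3. Front tracking with early cancellation

Let $\mathcal B$ be the set of pairs $(\alpha,\beta)$ in which $\alpha$ is a rarefaction front and $\beta$ is a shock of the same family. We shall restart the algorithm from modified data whenever
$$B=\sum_{(\alpha,\beta)\in\mathcal B}a_\alpha a_\beta K_{\alpha\beta}$$
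exceeds $\eta V_0$.

An *event* is an interaction or a restart. At an event, each newly created fan counts as one *wave*, and so does every other front. We say that *the waves change by at most $D$* if the waves before and after can be paired so that partners have the same position and family, and
$$\sum\big(|\tilde\sigma-\sigma|+|\sigma|\,|\tilde p-p|\big)\le D . \tag{5}$$
Here $\sigma,\tilde\sigma$ are the strengths of two partners and $p,\tilde p$ are their left states. A wave may be paired with a fictitious wave of strength zero and the same left state.

Let $\Upsilon_0\le CV_0$ be the initial value of $\Upsilon$ for the data $\bar u$.

**Lemma 1.** *Suppose that at some time the fronts of $w$ occupy distinct points, $\Upsilon\le\Upsilon_0$, and $B>\eta V_0$. Then there is a step function $\tilde w$ with $\|\tilde w-w\|\le C\delta\Lambda B$ such that, on restarting from $\tilde w$, the waves change by at most $CB$ and $\Upsilon$ drops by at least $B$.*

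*Proof.* Define
$$\tilde w=w-\sum_{(\alpha,\beta)\in\mathcal B}a_\alpha a_\beta K_{\alpha\beta}\,\big(\mathbf 1_{x>x_\alpha}-\mathbf 1_{x>x_\beta}\big)\,r_{i_\alpha}(u^*).$$
We have $ze^{-z}\le\Lambda e^{-z}+e^{-\Lambda}$ for $z\ge0$, and $V^2e^{-\Lambda}\le C\eta V_0\le CB$. Hence
$$\|\tilde w-w\|\le C\sum_{\mathcal B}a_\alpha a_\beta K_{\alpha\beta}|x_\alpha-x_\beta|\le C\delta\big(\Lambda B+V^2e^{-\Lambda}\big)\le C\delta\Lambda B .$$

Every state moves by $O(B)$. The jump $J_\alpha$ at a physical front becomes
$$J_\alpha-b_\alpha\sigma_\alpha r_{i_\alpha}(u^*),\qquad b_\alpha=\sum_\beta a_\beta K_{\alpha\beta},$$
where the sum runs over fronts of the same family and opposite sign. Note that $0\le b_\alpha\le V\le1$ and $\sum a_\alpha b_\alpha=2B$.

By (4), $D_p\Sigma=O(|J|)$ and $D_J\Sigma\;r_i(u^*)=\mathbf e_i+O(V_0)$. So the new vector of strengths at $x_\alpha$ is
$$(1-b_\alpha)\sigma_\alpha\mathbf e_{i_\alpha}+O(V_0a_\alpha b_\alpha+a_\alpha B).$$
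These error terms sum to $O(V_0B)$. The nonphysical jumps are resolved into waves of total size $O(\nu)$, and $\nu\le V_0B$. Therefore
$$\tilde V\le V-2B+CV_0B .$$

Pair each physical front with the new wave of its family at the same point, and pair all remaining waves with zero. The strengths change by $O(B)$ in total, and each left state changes by $O(B)$. This gives (5) with $D=CB$.

Finally, fronts issuing from one point do not approach each other. Both before and after the restart, $Q$ is thus the same quadratic expression in the positive and negative parts of the strengths, indexed by position and family. Its coefficients are $0$ or $1$, so $|\tilde Q-Q|\le CV_0B$. For small $\kappa$ we get $\tilde\Upsilon\le\Upsilon-B$. ∎

A *merger* is an interaction of two shocks of the same family. To *fuse* them means to replace them, for bookkeeping only, by one shock of strength $\sigma'+\sigma''$ with the left state of the left shock. We write $d$ for the drop of $\Upsilon$ at an event.

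**Lemma 2.** *There is a front tracking approximation $w$ on $[0,\tau]$, with $w(0)=\bar u$ and finitely many restarts, such that:*

**(a)** *$V\le CV_0$, every $d$ is positive, and $\sum_{\rm events}d\le CV_0$.*

**(b)** *$\int_0^\tau B\,dt\le CV_0(\delta+\eta\tau)$.*

**(c)** *At each event, $\|w(t+)-w(t-)\|\le C\delta\Lambda d$. The waves change by at most $Cd$, provided that at a merger the incoming shocks are first fused.*

*Proof.* Run the algorithm. Call a time $t<\tau$ *bad* if it is later than the start of the current run, is not an interaction time, and has $B(t)>\eta V_0$. If there is no bad time, we are done. Otherwise choose a bad time within $\delta\eta$ of the infimum of the bad times, restart there by Lemma 1, and repeat.

The functional $\Upsilon$ drops at every event, which gives (a). Each restart lowers it by at least $\eta V_0$, so there are at most $C/\eta$ restarts. Hence $B\le\eta V_0$ outside a set of times of measure at most $C\delta$. Since always $B\le V^2$, we get (b).

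At a restart, (c) follows from Lemma 1. At an interaction, $w$ is continuous in $L^1$, and the fronts not involved are paired with themselves. Let $a',a''$ be the incoming sizes.

- If the families differ, pair each incoming front with the outgoing wave of its family. Its strength changes by $O(a'a'')$. Its left state changes by at most $C$ times the size of the other front.
- At a merger, pair the fused shock with the outgoing wave of its family. Strength and left state change by $O(a'a'')$.
- If a shock meets a rarefaction of its family, pair the larger of the two with the outgoing wave of that family. Strength and left state change by $O(\min(a',a''))$.

In each case the remaining waves have total size $O(d)$ and are paired with zero. ∎

## 4. Distinct fronts do not stay close for long

**Lemma 3.** *For the approximation $w$ of Lemma 2, the sum $I=\sum_{\alpha\ne\beta}a_\alpha a_\beta K_{\alpha\beta}$ satisfies*
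$$\int_0^\tau I\,dt\le CV_0(\delta\Lambda+\eta\tau).$$

*Proof.* Divide the fronts into $2n+1$ *classes*: the shocks of each family, the rarefactions of each family, and the nonphysical fronts. To each class attach the positive measure with mass $a_\alpha$ at $x_\alpha$.

Fusing does not alter these measures. By Lemma 2(a,c), their jumps at all events therefore sum to at most $CV_0$ in total variation norm. Time derivatives below are taken between events.

**Step 1: pairs in different classes.** Let $X$ be the part of $I$ coming from such pairs, and put
$$T=\sum_{i_\alpha>i_\beta}a_\alpha a_\beta\int_{-\infty}^{x_\beta-x_\alpha}K(z)\,dz .$$
By strict hyperbolicity,
$$\dot T\le-c\sum_{i_\alpha>i_\beta}a_\alpha a_\beta K_{\alpha\beta},$$
so $X\le2B-C\dot T$. The functional $T$ is quadratic in the class measures, with kernel bounded by $2\delta$. Hence $T$ and the sum of its absolute jumps are at most $C\delta V_0^2$. With Lemma 2(b), this gives
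$$\int_0^\tau X\,dt\le CV_0(\delta+\eta\tau). \tag{6}$$

Pairs of nonphysical fronts contribute at most $\nu^2\le\eta V_0$ to $I$. It remains to treat pairs within one physical class.

**Step 2: the entropy.** For a positive measure $\mu$ consisting of finitely many atoms, define
$$G(\mu)=\delta\int\ln\Big(1+\frac{K*\mu}{\eta}\Big)\,d\mu .$$
On any interval $P$ of length $\delta$ we have $K*\mu\ge\mu(P)/e$. Tiling the line by such intervals, starting from a point $y$, gives
$$\int\frac{K(x-y)}{\eta+K*\mu(x)}\,d\mu(x)\le2e\sum_{j\ge0}e^{-j}<9 . \tag{7}$$

The derivative of $G$ with respect to the mass at $y$ is $\delta\ln(1+K*\mu(y)/\eta)$ plus $\delta$ times the integral in (7). On measures of mass $O(V_0)$, the functional $G$ is therefore Lipschitz in total variation norm, with constant $C\delta\Lambda$.

Fix a physical class $\mathcal C$, with measure $\mu$. Then $G=G(\mu)$ and the sum of its absolute jumps are at most $C\delta\Lambda V_0$. Consequently
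$$\Big|\int_0^\tau\dot G\,dt\Big|\le C\delta\Lambda V_0 . \tag{8}$$

**Step 3: its time derivative.** In this step $\alpha$ and $\beta$ range over $\mathcal C$. Let $i$ be the family of $\mathcal C$. Put $\varsigma=1$ if $\mathcal C$ consists of rarefactions and $\varsigma=-1$ if it consists of shocks. Write $m=K*\mu$ and $m_\alpha=m(x_\alpha)$. Then
$$-\varsigma\dot G=\sum_\alpha\frac{a_\alpha}{\eta+m_\alpha}\sum_{\beta\ne\alpha}a_\beta K_{\alpha\beta}\;\varsigma\frac d{dt}|x_\beta-x_\alpha| . \tag{9}$$

Let $M_{\alpha\beta}$ be the total size of the fronts of $\mathcal C$ between $\alpha$ and $\beta$, both included. Let $N_{\alpha\beta}$ be the total size of the other fronts between them.

Each front of $\mathcal C$ has speed $\lambda_i(u_\alpha^-)+\theta_\alpha\sigma_\alpha+O(\nu)$ with $\theta_\alpha\in[\frac14,\frac34]$. Across a front $\gamma$, the value of $\lambda_i$ changes by $\varsigma a_\gamma$ if $\gamma\in\mathcal C$, and by $O(a_\gamma)$ otherwise. Therefore
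$$\varsigma\frac d{dt}|x_\beta-x_\alpha|\ge\tfrac14M_{\alpha\beta}-CN_{\alpha\beta}-C\nu .$$
We insert these three terms into (9).

*The term $M$.* Fix $\alpha$ and put $q_\beta=a_\beta K_{\alpha\beta}\le a_\beta$. Let $q^+$ and $q^-$ be the sums of $q_\beta$ over the fronts to the right and to the left of $\alpha$. Thus $q^++q^-=m_\alpha-a_\alpha$. Numbering the fronts of $\mathcal C$ from left to right, we have
$$\sum_{\beta>\alpha}q_\beta M_{\alpha\beta}\ge\sum_{\beta>\alpha}q_\beta\Big(a_\alpha+\sum_{\alpha<\beta'\le\beta}q_{\beta'}\Big)\ge a_\alpha q^++\tfrac12(q^+)^2 .$$
The same holds on the left. Adding the two bounds gives
$$\frac1{\eta+m_\alpha}\sum_{\beta\ne\alpha}q_\beta M_{\alpha\beta}\ge\frac{m_\alpha(m_\alpha-a_\alpha)}{4(\eta+m_\alpha)}\ge\frac{m_\alpha-a_\alpha-\eta}{4}.$$

*The term $N$.* If $\gamma$ lies between $\alpha$ and $\beta$, then $K_{\alpha\beta}=K_{\alpha\gamma}K_{\gamma\beta}$. So (7) gives
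$$\sum_{\alpha\ne\beta}\frac{a_\alpha a_\beta K_{\alpha\beta}N_{\alpha\beta}}{\eta+m_\alpha}\le\sum_{\gamma\notin\mathcal C}a_\gamma\,m(x_\gamma)\sum_\alpha\frac{a_\alpha K_{\alpha\gamma}}{\eta+m_\alpha}\le9X .$$

*The term $\nu$* contributes at most $C\nu V\le C\eta V_0$.

Together these estimates yield
$$\sum_{\alpha\ne\beta}a_\alpha a_\beta K_{\alpha\beta}=\sum_\alpha a_\alpha(m_\alpha-a_\alpha)\le-16\,\varsigma\dot G+CX+C\eta V_0 .$$
Integrate in time, use (6) and (8), and sum over the $2n$ physical classes. ∎

## 5. Smoothing one front

We need the classical profiles of weak viscous shocks, obtained by center manifold reduction as in [11]. We include the proof in order to record the dependence on parameters.

The center manifold theorem [12] states the following. Near an equilibrium of a smooth vector field there is, for each finite $k$, a locally invariant $C^k$ manifold that is tangent to the center subspace and contains all nearby equilibria.

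For a front with left state $p$ and right state $p^+$, put $\bar U(x)=p+(p^+-p)\mathbf 1_{x>0}$.

**Lemma 4.** *An $i$-shock with left state $p$ near $u^*$, small size $a$ and speed $s$ has a smooth profile $\omega$ with*
$$\varepsilon\omega''=(A(\omega)-s)\omega',\qquad \omega(x)=\bar U(x)+E(ax/\varepsilon;p,a).$$
*The function $E(y;p,a)$ does not depend on $\varepsilon$, and for $y\ne0$,*
$$|E|+|E_y|+|E_{yy}|+|E_p|+a|E_a|\le Ca\,e^{-|y|/4}. \tag{10}$$

*Proof.* In the variable $x/\varepsilon$, we seek an orbit $q=\omega-p$ from $0$ to $p^+-p$ of
$$q'=f(p+q)-f(p)-s(p,a)\,q,\qquad p'=0,\qquad a'=0 .$$
Take a $C^5$ center manifold at $(0,u^*,0)$. It is a graph $q=\Phi(\xi,p,a)$ with $\xi=l_i(u^*)\cdot q$. On it the equation reduces to $\xi'=g(\xi,p,a)$.

The manifold contains the equilibria $q=0$ and $q=p^+-p$. They correspond to $\xi=0$ and $\xi=-ab$, where $b=b(p,a)$ is smooth and $b(u^*,0)=1$. Hence $g=\xi(\xi+ab)g_1$ with $g_1\in C^3$. Since $l_i\cdot D^2f(r_i,r_i)=\nabla\lambda_i\cdot r_i=1$, we have $g(\xi,u^*,0)=\xi^2/2+O(\xi^3)$. Thus $g_1(0,u^*,0)=1/2$.

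Substituting $\xi=-ab\,\theta(y)$ with $y=ax/\varepsilon$ gives
$$\theta_y=\theta(1-\theta)\,k(\theta,p,a),\qquad k=b\,g_1(-ab\theta,p,a)\in[\tfrac13,1].$$
Choose $\theta(0)=1/2$. Then
$$|\theta-\mathbf 1_{y>0}|+|\theta_y|+|\theta_{yy}|\le Ce^{-|y|/3}.$$
Differentiating the identity
$$y=\int_{1/2}^\theta\frac{dz}{z(1-z)\,k(z,p,a)}$$
in the parameters gives $|\theta_p|+|\theta_a|\le C|y|\,\theta_y$.

Finally, $\Psi(\theta,p,a)=\Phi(-ab\theta,p,a)/a$ is $C^4$ up to $a=0$, because $\Phi(0,p,a)=0$. Estimate (10) now follows from
$$E=a\big[\Psi(\theta,p,a)-\Psi(\mathbf 1_{y>0},p,a)\big].\qquad∎$$

Fix $\varepsilon\le\delta\eta/8$. Let $\varphi_\delta$ be a standard mollifier supported in $[-\delta,\delta]$, and put $\chi(a)=\min\{1,(a/\eta-1)_+\}$. For each front define
$$\varrho=\bar U*\varphi_\delta,\qquad U=\varrho+Z,\qquad Z=\begin{cases}\chi(a)(\omega-\varrho)&\text{for a shock},\\0&\text{otherwise.}\end{cases}$$
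Within each family, $Z=Z(p,\sigma)$ depends only on the left state and the strength. It vanishes for $\sigma\ge-\eta$.

**Lemma 5.** *The profiles satisfy*
$$\int|U_\alpha'(x)|\,e^{|x|/\delta}\,dx\le Ca_\alpha, \tag{11}$$
$$\sum_\alpha\big\|(A(U_\alpha)-\dot x_\alpha)U_\alpha'-\varepsilon U_\alpha''\big\|\le C\eta V_0, \tag{12}$$
$$\|Z(\tilde p,\tilde\sigma)-Z(p,\sigma)\|\le C\delta\big(|\tilde\sigma-\sigma|+|\sigma|\,|\tilde p-p|\big). \tag{13}$$

*Proof of (11).* The bound is clear for $\varrho$. The profile $\omega$ is used only when $a\ge\eta$. In that case $|x|/\delta\le|y|/8$ for $y=ax/\varepsilon$, and (10) applies.

*Proof of (12).* Write $R(U)=(A(U)-\dot x_\alpha)U'-\varepsilon U''$. For a shock, $\|R(\omega)\|\le C\nu a$. This gives $\|R(U)\|\le C\eta a$ for physical fronts with $a\ge2\eta$, since these are shocks with $U=\omega$.

For a physical $i$-front with $a<2\eta$, we have $p^+-p=\sigma r_i(p)+O(a^2)$ and $\dot x_\alpha=\lambda_i(p)+O(a+\nu)$. Hence
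$$\|R(\varrho)\|\le Ca(a+\nu+\varepsilon/\delta)\le C\eta a .$$
If the front is a shock, then $R(U)$ differs from $\chi R(\omega)+(1-\chi)R(\varrho)$ by $O(a^2)$ in $L^1$, because $|\omega-\varrho|\le Ca$. So $\|R(U)\|\le C\eta a$ for every physical front.

The nonphysical fronts contribute at most $C(1+\eta)\nu\le C\eta V_0$ in total.

*Proof of (13).* For $a\ge\eta$ put $Y=\omega-\varrho=(\omega-\bar U)-(\varrho-\bar U)$. We claim that
$$\|Y\|+\|Y_p\|+a\|Y_a\|\le C\delta a .$$
For the part $\omega-\bar U$, the $a$-derivative at fixed $x$ is $E_a+yE_y/a$. So (10) bounds the corresponding sum by $C\varepsilon\le C\delta a$. The part $\varrho-\bar U$ is $p^+-p$ times a fixed function of norm at most $\delta$, and $p^+-p$ is smooth in $(p,a)$ and vanishes at $a=0$. This proves the claim.

Since $a|\chi'(a)|\le2$, it follows that $\|Z_p\|\le C\delta|\sigma|$ and that $Z$ is $C\delta$-Lipschitz in $\sigma$. ∎

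## 6. Proof of the Proposition

Take $w$ from Lemma 2 and superpose the smoothed fronts:
$$v(t,x)=u^*+\sum_\alpha\big(U_\alpha(x-x_\alpha)-u_\alpha^-\big)=(w*\varphi_\delta)(t,x)+\sum_\alpha Z_\alpha(x-x_\alpha).$$
By (11),
$$\operatorname{TV}(v(t))\le CV_0,\qquad\|v(t)-w(t)\|\le C\delta V_0 . \tag{14}$$
We estimate the two terms on the right of (3).

**The residual.** Between events, with each $U_\alpha$ evaluated at $x-x_\alpha$,
$$v_t+A(v)v_x-\varepsilon v_{xx}=\sum_\alpha\big[(A(U_\alpha)-\dot x_\alpha)U_\alpha'-\varepsilon U_\alpha''\big]+\sum_\alpha\big(A(v)-A(U_\alpha)\big)U_\alpha' .$$
The first sum is bounded by (12). For the second, write
$$v-U_\alpha=\sum_{x_\beta<x_\alpha}(U_\beta-u_\beta^+)+\sum_{x_\beta>x_\alpha}(U_\beta-u_\beta^-).$$
By (11), $|U_\beta(z)-u_\beta^\pm|\le Ca_\beta e^{\mp z/\delta}$ for all real $z$. Hence
$$|v-U_\alpha|\le Ce^{|x-x_\alpha|/\delta}\sum_{\beta\ne\alpha}a_\beta K_{\alpha\beta}.$$
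Using (11) again, the second sum has norm at most $CI$. Lemma 3 now gives
$$\int_0^\tau\|v_t+A(v)v_x-\varepsilon v_{xx}\|\,dt\le CV_0(\delta\Lambda+\eta\tau). \tag{15}$$

**The jumps.** Use the second expression for $v$. Apart from the effect of fusing, Lemma 2(c) and (13) bound the jump of $v$ at an event by $C\delta\Lambda d$. These bounds sum to at most $C\delta\Lambda V_0$.

Fusing shocks of sizes $a',a''$ has no effect on $v$ if $a'+a''\le\eta$. Otherwise it changes $v$ by at most $C\delta\min(a',a'')$. This follows from (13) on comparing the larger shock with the fused one, and the smaller with zero.

To sum these terms we use the familiar accounting for merging a smaller set into a larger one. Put
$$H=\sum_{\rm shocks}a_\alpha\ln(1+a_\alpha/\eta),\qquad 0\le H\le C\Lambda V_0 .$$
Fusing increases $H$ by
$$a'\ln\frac{\eta+a'+a''}{\eta+a'}+a''\ln\frac{\eta+a'+a''}{\eta+a''}\ge0 .$$
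When $a'+a''>\eta$, this is at least $\ln(4/3)\min(a',a'')$. By Lemma 2(c), the remaining change of $H$ at any event is $O(\Lambda d)$, and $H$ is constant between events. So the sum of $\min(a',a'')$ over all mergers with $a'+a''>\eta$ is at most $C\Lambda V_0$. Consequently
$$\sum_{\rm events}\|v(t+)-v(t-)\|\le C\delta\Lambda V_0 . \tag{16}$$

**Conclusion.** By viscous stability, (3) and (14)–(16),
$$\begin{aligned}\|S_\tau^\varepsilon\bar u-w(\tau)\|&\le L\|\bar u-v(0+)\|+\|S_\tau^\varepsilon v(0+)-v(\tau-)\|+\|v(\tau-)-w(\tau)\|\\&\le CV_0(\delta\Lambda+\eta\tau).\end{aligned}$$
The construction of $w$ did not involve $\varepsilon$. This proves the Proposition, and with it the Theorem and (1). ∎
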